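# Random automorphisms without back-and-forth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darji, Elekes, Kalina, Kiss and Vidnyánszky characterized the locally finite Fraïssé limits in which almost every automorphism, in the sense of Haar null sets, has only finitely many finite orbits. They also showed that in this case almost every automorphism has infinitely many infinite orbits. We give a short, self-contained proof. The witness measure is the law of $(t_1t_3t_5\cdots)(t_2t_4t_6\cdots)^{-1}$, where the $t_n$ are independent and uniform on fixed finite sets. Both orbit statements follow from one pigeonhole estimate and a maximum principle.

## 1. Introduction

Let $S_\infty$ be the group of permutations of $\mathbb N=\{0,1,2,\dots\}$ with the topology of pointwise convergence, and let $G$ be a closed subgroup. Following Christensen [3], a subset of $G$ is *Haar null* if it is contained in a Borel set $N$ for which some Borel probability measure $\mu$ on $G$ satisfies $\mu(aNb)=0$ for all $a,b\in G$. "Almost every" means outside a Haar null set.

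For finite $S\subseteq\mathbb N$, let $G_{(S)}$ be the pointwise stabilizer of $S$, and let $\operatorname{acl}(S)$ be the union of the finite orbits of $G_{(S)}$. We call $S$ *algebraically closed* if $\operatorname{acl}(S)=S$. The group $G$ has the *finite algebraic closure property* (FACP) if $\operatorname{acl}(S)$ is finite for every finite $S$.

**Theorem 1** ([4, Theorem 4.13]). *A closed subgroup $G\le S_\infty$ has the FACP if and only if almost every element of $G$ has finitely many finite orbits. In that case almost every element also has infinitely many infinite orbits.*

Now let $M$ be a countably infinite, locally finite Fraïssé limit. Thus finite subsets of $M$ generate finite substructures, and $M$ is *ultrahomogeneous*: every isomorphism between finite substructures extends to an automorphism. Let $\mathcal K$ be the class of finite structures embeddable in $M$.

Call $B\in\mathcal K$ a *strong amalgamation base* if, for all embeddings $\psi\colon B\to C$ and $\chi\colon B\to D$ with $C,D\in\mathcal K$, there are $E\in\mathcal K$ and embeddings $\psi'\colon C\to E$ and $\chi'\colon D\to E$ such that
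$$\psi'\psi=\chi'\chi\qquad\text{and}\qquad \psi'(C)\cap\chi'(D)=\psi'\psi(B).$$
We say that $M$ has the *cofinal strong amalgamation property* (CSAP) if every member of $\mathcal K$ embeds in a strong amalgamation base. The main theorem of [4] is the following.

**Theorem 2** ([4, Theorem 4.14]). *For a countably infinite, locally finite Fraïssé limit $M$, the following are equivalent:*

1. *almost every element of $\operatorname{Aut}(M)$ has finitely many finite orbits;*
2. *$\operatorname{Aut}(M)$ has the FACP;*
3. *$M$ has the CSAP.*

*These conditions imply that almost every element of $\operatorname{Aut}(M)$ has infinitely many infinite orbits.*

### Previous proofs

Dougherty and Mycielski [6] proved the two orbit statements for $G=S_\infty$; the survey [7] gives an exposition of that case. Theorems 1 and 2 are due to Darji, Elekes, Kalina, Kiss and Vidnyánszky [4]. Theirs is the only proof of the general case that I know of.

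The difficulty lies in deriving the orbit statements from the FACP. In [4], a random permutation is built point by point, by a back-and-forth process in which each choice depends on the earlier outcomes. The analysis has three parts:

- The new points of each algebraic closure are put in a special order, using inclusion-minimal closures (Claims 4.4 and 4.5).
- This order and a count of extensions show that even a point with only finitely many possible images is unlikely to land in a prescribed finite set (Lemma 4.7, Claims 4.8 and 4.9).
- Partial orbits are tracked as they merge or close up, with one Borel–Cantelli argument for finite orbits and another for infinite orbits (Proposition 4.10).

### What is new

The contribution of this paper is a proof that needs none of these three parts. It rests on two ideas.

First, we replace the back-and-forth process by a quotient $uv^{-1}$ of two independent random products. We partition $\mathbb N$ in advance into finite levels; $u$ scatters the odd levels and $v$ scatters the even levels. Each level is moved all at once, to one of many pairwise disjoint positions. Algebraic dependence within a level is therefore irrelevant, and the only probability estimate is a pigeonhole count.

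Second, we do not track orbits. We show that all but finitely many points have an image or a preimage on a higher level. Both orbit statements follow by looking at a point of maximal level.

The proof also yields the refinement [4, Proposition 4.10], which is used in [5] to study the random graph; see Section 5.

Several ingredients are borrowed. Rapidly growing finite sets of choices, the Borel–Cantelli lemma and conjugation invariance are used as in [4, 6]. Infinite random products occur in the standard proof that Haar null sets form a $\sigma$-ideal [7, §3.2]. Alternating blocks are a familiar device in $S_\infty$; compare the factorization into two local permutations in [1]. Lemmas 3 and 4, the easy direction of Theorem 1, and the equivalence of the FACP and the CSAP rest on standard arguments that are also used in [4]. We prove all of these, so nothing beyond elementary probability and group theory is assumed.

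## 2. Three elementary lemmas

**Lemma 3.** *$G$ has the FACP if and only if every finite set is contained in a finite algebraically closed set.*

*Proof.* If $S\subseteq A$ with $A$ finite and algebraically closed, then $\operatorname{acl}(S)\subseteq\operatorname{acl}(A)=A$ is finite.

Conversely, suppose $A=\operatorname{acl}(S)$ is finite. It contains $S$, and $G_{(S)}$ acts on $A$ with kernel $G_{(A)}$, which therefore has finite index. Every point outside $A$ has an infinite orbit under $G_{(S)}$, hence also under $G_{(A)}$. So $A$ is algebraically closed. ∎

The next lemma is Neumann's separation lemma [2, 9], with its standard inductive proof.

**Lemma 4.** *Let $H\le S_\infty$ and let $X,Y\subseteq\mathbb N$ be finite. If every point of $X$ has an infinite $H$-orbit, then $g(X)\cap Y=\emptyset$ for some $g\in H$.*

*Proof.* Use induction on $|X|$, for all $Y$ at once. The case $X=\emptyset$ is trivial, so fix $x\in X$. For each $y\in Y$ in the infinite orbit $Hx$, choose $g_y\in H$ with $g_y(y)\notin Y$. By induction there is $g\in H$ such that $g(X\setminus\{x\})$ misses the finite set $Y\cup\bigcup_y g_y^{-1}(Y)$. If $g(x)\notin Y$, then $g$ works. If $g(x)=y\in Y$, then $g_yg$ works. ∎

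**Lemma 5** (maximum principle). *Let $\mathbb N$ be the disjoint union of sets $L_0,L_1,\dots$, and say that the points of $L_n$ have level $n$. Let $f\in S_\infty$ and $m\in\mathbb N$. Suppose that, for every $x$ of level at least $m$, one of $f(x)$ and $f^{-1}(x)$ has strictly higher level than $x$. Then for every $n\ge m$:*

- *no finite orbit of $f$ meets $L_n$;*
- *no orbit of $f$ contains three points of $L_n$.*

*Proof.* A finite orbit has a point of maximal level, and by hypothesis that level is less than $m$.

Suppose an infinite orbit contains points $x,f^j(x),f^k(x)\in L_n$ with $0<j<k$. Choose $y$ of maximal level among $f(x),\dots,f^{k-1}(x)$. Its level is at least $n$, so it is also maximal among $x,f(x),\dots,f^k(x)$. This list contains both $f(y)$ and $f^{-1}(y)$, contradicting the hypothesis. ∎

## 3. Proof of Theorem 1

Suppose first that $\operatorname{acl}(S)$ is infinite for some finite $S$. Then $G_{(S)}$ has infinitely many finite orbits, and so does each of its elements. Countably many cosets of $G_{(S)}$ cover $G$, so every Borel probability measure gives positive mass to one of them. Thus $G_{(S)}$ is not Haar null, which proves one direction.

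From now on, assume that $G$ has the FACP.

### Step 1. The levels

We choose finite algebraically closed sets $A_0\subseteq A_1\subseteq\cdots$ and finite sets $T_1,T_2,\ldots\subseteq G$. Put $L_0=A_0$ and $L_n=A_n\setminus A_{n-1}$. For every $n\ge1$ we require:

- **(a)** $|L_n|\ge n$.
- **(b)** $w(A_n)\supseteq\{0,\dots,n\}$ whenever $w$ is the identity or a product of at most $n$ elements of $T_1\cup\dots\cup T_{n-1}$.
- **(c)** $T_n\subseteq G_{(A_{n-1})}$, $|T_n|=2^n|A_n|$, and the sets $t(L_n)$ for $t\in T_n$ are pairwise disjoint.

Start with any finite algebraically closed set $A_0$. At stage $n$, conditions (a) and (b) hold as soon as $A_n$ contains a suitable finite superset of $A_{n-1}$, so Lemma 3 provides $A_n$. Since $A_{n-1}$ is algebraically closed, every point of $L_n$ has an infinite $G_{(A_{n-1})}$-orbit. We obtain $T_n$ by applying Lemma 4 repeatedly to this group, with $X=L_n$ and with $Y$ the union of the translates already chosen.

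By (b), the sets $A_n$ exhaust $\mathbb N$, so $\mathbb N$ is the disjoint union of the $L_n$.

### Step 2. The measure

Choose $t_n\in T_n$ uniformly and independently for $n\ge1$. Put $w_{-1}=w_0=\mathrm{id}$ and $w_n=w_{n-2}t_n$. By (c), the factors $t_{n+2},t_{n+4},\dots$ fix $A_{n+1}$ pointwise. Hence the products
$$u=t_1t_3t_5\cdots,\qquad v=t_2t_4t_6\cdots$$
converge pointwise, and for $n\ge0$,
$$w_n|_{A_{n+1}}=\begin{cases}u|_{A_{n+1}}&\text{if $n$ is odd,}\\ v|_{A_{n+1}}&\text{if $n$ is even.}\end{cases}\tag{1}$$

In particular, $u$ and $v$ are injective. They are surjective because $w_n(A_{n+1})\supseteq\{0,\dots,n+1\}$ by (b). Since $G$ is closed in $S_\infty$, both belong to $G$. By (1), they depend continuously on $(t_n)\in\prod_nT_n$. So the law $\mu$ of $uv^{-1}$ is a Borel probability measure on $G$.

### Step 3. The estimate

Fix $h\in G$ and put $f=v^{-1}hu$. For $n\ge1$, let $E_n$ be the event that
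$$f(L_n)\cap A_n\neq\emptyset\quad(n\text{ odd}),\qquad\qquad f^{-1}(L_n)\cap A_n\neq\emptyset\quad(n\text{ even}).$$
For odd $n$ this says that $u(L_n)$ meets $h^{-1}v(A_n)$. For even $n$ it says that $v(L_n)$ meets $hu(A_n)$. By (1), applied to $n$ and $n-1$, in both cases it says that
$$t_n(L_n)\quad\text{meets}\quad Y_n:=w_{n-2}^{-1}\,h^{(-1)^n}\,w_{n-1}(A_n).$$

The set $Y_n$ has $|A_n|$ elements, so it meets at most $|A_n|$ of the pairwise disjoint sets $t(L_n)$, $t\in T_n$. It depends only on $t_1,\dots,t_{n-1}$, so it is independent of $t_n$. Therefore
$$\mathbb P(E_n)\le \frac{|A_n|}{|T_n|}=2^{-n}.$$

By the Borel–Cantelli lemma, almost surely there is $m\ge1$ such that no $E_n$ with $n\ge m$ occurs. For $n\ge m$, every $x\in L_n$ then has $f(x)$ or $f^{-1}(x)$ outside $A_n$, that is, on a higher level. By Lemma 5, all finite orbits of $f$ lie in the finite set $A_{m-1}$, and $f$ has at least $|L_n|/2\ge n/2$ orbits for every $n\ge m$.

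Thus, for each $h\in G$, *almost surely $v^{-1}hu$ has infinitely many orbits, of which only finitely many are finite.*

### Step 4. Conclusion

Let $N$ be the set of $g\in G$ that have infinitely many finite orbits, or only finitely many orbits in all. It is Borel, since these two conditions read
$$\forall k\ \exists x>k\ \exists j\ge1:\ g^j(x)=x,\qquad\qquad \exists k\ \forall x\ \exists j\in\mathbb Z:\ g^j(x)\le k.\tag{2}$$
It is also invariant under conjugation. Given $a,b\in G$, put $h=(ab)^{-1}$. Then $aNb=abN$, and Step 3 gives
$$\mu(aNb)=\mathbb P(huv^{-1}\in N)=\mathbb P(v^{-1}hu\in N)=0.$$
So $N$ is Haar null. Every element outside $N$ has finitely many finite orbits and infinitely many infinite orbits. ∎

## 4. Proof of Theorem 2

Identify the domain of $M$ with $\mathbb N$, so that $G=\operatorname{Aut}(M)$ is a closed subgroup of $S_\infty$. By Theorem 1, it remains only to prove that conditions 2 and 3 are equivalent. This is the classical link between strong amalgamation and algebraic closure (compare [8, §7.1]).

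**Lemma 6.** *A finite substructure $B\subseteq M$ is a strong amalgamation base if and only if it is algebraically closed.*

*Proof.* Let $B$ be algebraically closed, and let embeddings of $B$ into $C,D\in\mathcal K$ be given. By ultrahomogeneity, we may assume that $C$ and $D$ are substructures of $M$ and that both embeddings are inclusions. Lemma 4 gives $g\in G_{(B)}$ with $g(C\setminus B)\cap D=\emptyset$, so $g(C)\cap D=B$. Take $E$ to be the substructure generated by $g(C)\cup D$, with $\psi'=g|_C$ and $\chi'$ the inclusion.

Conversely, let $B$ be a strong amalgamation base, and let $O$ be a finite orbit of $G_{(B)}$. Let $C$ be the substructure generated by $B\cup O$. Strongly amalgamate two copies of the inclusion $B\subseteq C$, taking the amalgam inside $M$, and extend the resulting embeddings $\psi',\chi'$ to $a,b\in G$. Then $g=a^{-1}b$ lies in $G_{(B)}$ and satisfies $C\cap g(C)=B$. Hence $O=g(O)\subseteq C\cap g(C)=B$. ∎

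By local finiteness and ultrahomogeneity, the CSAP says that every finite subset of $M$ lies in a finite substructure that is a strong amalgamation base. Every finite algebraically closed set $A$ is a substructure, because $G_{(A)}$ fixes every element generated by $A$. So, by Lemma 6, the CSAP says exactly that every finite set lies in a finite algebraically closed set. By Lemma 3, this is the FACP. This proves Theorem 2. ∎

## 5. The refinement for stabilizer orbits

**Proposition 7** ([4, Proposition 4.10]). *If a closed subgroup $G\le S_\infty$ has the FACP, then almost every $g\in G$ has the following property: for every finite $S$, each infinite orbit of $G_{(S)}$ meets infinitely many orbits of $g$.*

*Proof.* List the infinite orbits of all the groups $G_{(S)}$ as $O_1,O_2,\dots$. In Step 1, strengthen (a) to $|L_n\cap O_i|\ge n$ for all $i\le n$. This again only requires adding finitely many points to $A_n$. In Step 3, Lemma 5 now shows that almost surely every $O_i$ meets infinitely many orbits of $f$.

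Let $N$ be the set of $g\in G$ for which some $O_i$ meets only finitely many orbits of $g$. It is Borel: restrict $x$ to $O_i$ in the second formula of (2), and take the union over $i$. It is invariant under conjugation because $G$ permutes the sets $O_i$, as $aG_{(S)}a^{-1}=G_{(a(S))}$. The computation in Step 4 therefore shows that $N$ is Haar null. ∎
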